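\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal M}
\newcommand{\dt}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\LP}{\mathsf{LP}^*}
\newcommand{\sndp}{\textsf{SNDP}}
\newcommand{\kecss}{$k$-\textsf{ECSS}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}

\title{Tight Additive Guarantees for Survivable Network Design\\ under a Matroid Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A fractional $k$-edge-connected graph can be rounded, at no extra cost, to a subgraph that is
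$(k-O(1))$-edge-connected. Kumar and Swamy, who obtained the best constants known for general
$k$, asked whether such additive guarantees extend to more general survivable network design
problems. We answer this question up to a logarithmic factor, and up to a constant factor when
the requirements are uniform and a matroid constraint is present.

Suppose that every pair of the $n$ vertices has a requirement $r(u,v)\geq k$, that each edge
can be bought once, and that the edges bought must be independent in a given matroid. We find a
solution of cost at most the LP optimum in which every pair has
$r(u,v)-O\bigl(\frac{r(u,v)}{k}\log n\bigr)$ edge-disjoint paths. Random sampling loses
$O\bigl(\frac{r(u,v)}{k}\sqrt{k\log n}\bigr)$.

Neither factor in our loss can be removed. With uniform requirements and a matroid constraint,
the optimal loss is $\Theta(\min\{k,\log n\})$, and on large graphs one cannot beat the
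connectivity $k/2$ that comes from packing spanning trees. Without a matroid, a loss of
$\Omega(r(u,v)/k)$ is unavoidable. With Steiner nodes, or for vertex connectivity, a constant
fraction of the requirement must be lost.

The optimal loss for packing two networks into one graph is also $\Theta(\min\{k,\log n\})$.
As a further application, every $(a+b+O(\log n))$-edge-connected graph splits into an
$a$-edge-connected and a $b$-edge-connected spanning subgraph.
\end{abstract}

\section{Introduction}\label{intro}

In the \emph{survivable network design problem} (\sndp), the input is an undirected multigraph
$G=(V,E)$ on $n\geq 2$ vertices, costs $c_e\geq 0$, and integer requirements $r(u,v)\geq 0$.
The task is to find a cheapest $H\subseteq E$ that contains $r(u,v)$ edge-disjoint $u$-$v$
paths for every pair $u,v$. When all requirements equal $k$, this is the $k$-edge-connected
spanning subgraph problem (\kecss). We also allow a matroid $\M$ on $E$, given by an
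independence oracle, in which $H$ must be independent. A matroid can impose quotas on classes of
edges, or force several networks to be edge-disjoint. Writing $P(\M)\subseteq[0,1]^E$ for the
matroid polytope, the standard relaxation is
\begin{equation}
\min\Bigl\{c^Tx:\ \ x(\dt(S))\geq r(u,v)\ \text{ whenever }u\in S,\ v\notin S;\quad
x\in P(\M)\Bigr\}. \tag{LP}\label{lp}
\end{equation}
We denote its value by $\LP$. ``Without a matroid'' means that $P(\M)=[0,1]^E$.

Without a matroid, Jain~\cite{Jai01} meets all requirements at cost $2\cdot\LP$. For \kecss,
Hershkowitz, Klein and Zenklusen~\cite{HKZ24} showed that cost $\LP$ is enough if one gives up
$10$ units of connectivity. Kumar and Swamy~\cite{KS25} reduced this loss to $2$ for even $k$
and $3$ for odd $k$; see also~\cite{NC25,Nut25}. These proofs rely on all cuts having the same
requirement. Kumar and Swamy ask whether guarantees of this kind hold for more general
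survivable network design problems.

\subsection{Our results}\label{results}

For a nonnegative edge-weight vector $x$, let $\ld_x(u,v)$ be the minimum weight of a $u$-$v$
cut. We call $x$ \emph{$k$-edge-connected} if $\ld_x(u,v)\geq k$ for all $u\neq v$. Edge sets
are identified with their incidence vectors, and logarithms are to base $2$. Our algorithms are
randomized. They are always correct and run in expected polynomial time.

\begin{theorem}[Proved in Section~\ref{alg}]\label{main}
There is an absolute constant $C$ with the following property. Let $x\in P(\M)$ be
$k$-edge-connected, and let $\ve=C\log n/k$. One can find an independent set
$H\subseteq\supp(x)$ such that
\begin{enumerate}[(a),noitemsep,topsep=2pt]
\item $c(H)\leq c^Tx$;
\item $\ld_H(u,v)\geq(1-\ve)\,\ld_x(u,v)$ for all $u\neq v$;
\item $(1-\ve)\,x(\dt(v))\leq|\dt_H(v)|\leq(1+\ve)\,x(\dt(v))$ for all $v\in V$.
\end{enumerate}
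\end{theorem}

If all requirements are at least $k$, we can apply this to an optimal solution of \eqref{lp}.
We get cost at most $\LP$, and each pair loses $O\bigl(\frac{r(u,v)}{k}\log n\bigr)$ paths. In
particular, the loss is an additive $O(\log n)$ whenever the requirements are within a constant
factor of each other. Part (c) accommodates degree bounds as well. The best earlier bound that
we know of at this level of generality comes from Karger's sampling argument~\cite{Kar99},
combined with dependent rounding for the matroid~\cite{CVZ10}. It gives
$\ve=O(\sqrt{\log n/k})$.

The next two theorems explain the two factors $\log n$ and $r(u,v)/k$ in the loss.

\begin{theorem}[Proved in Section~\ref{lb-matroid}]\label{lbmat}
Let $L\geq 1$ and $k\geq 2L$ be integers. There is a graph on fewer than $2^{4L+2}$ vertices, a
partition matroid $\M$, and a $k$-edge-connected $x\in P(\M)$, such that no independent set is
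$(k-L+1)$-edge-connected.
\end{theorem}

So for \kecss{} under a matroid constraint, \emph{the optimal loss relative to \eqref{lp} is
$\Theta(\min\{k,\log n\})$}. For even $k$ and $L=k/2$, the theorem says that connectivity $k/2$
cannot be exceeded, whatever we are willing to pay. This matches the classical guarantee from
matroid intersection (Remark~\ref{half}).

\begin{theorem}[Proved in Section~\ref{lb-req}]\label{lbreq}
Let $0<\eta\leq\frac13$. The following hold without a matroid.
\begin{enumerate}[(a),noitemsep,topsep=2pt]
\item For every odd $k$ and every $N\geq 1$, there is an \sndp{} instance in which three
terminals have pairwise requirement $r=Nk$ and all other pairs have requirement $k$, such that
every subgraph of cost at most $(\frac43-\eta)\LP$ has at most $r-\frac{\eta r}{2k}$
edge-disjoint paths between some two terminals.
\item For every $r\geq 1$, there is an instance that only requires $r$ edge-disjoint paths
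between each two of three terminals, in which every subgraph of cost at most
$(\frac43-\eta)\LP$ gives some two terminals at most $(1-\frac\eta2)r$ such paths.
\item For every $k\geq 1$, there is an instance of the $k$-vertex-connected spanning subgraph
problem in which every subgraph of cost at most $\frac43-\eta$ times the value of the standard
LP has vertex connectivity at most $(1-\frac\eta2)k$.
\end{enumerate}
\end{theorem}

Taking $\eta=\frac13$ in (b) shows that general \sndp{} has no additive guarantee relative to
\eqref{lp}: at cost $\LP$, one sixth of the requirement may be lost.

\paragraph{Packing and splitting.}
Theorem~\ref{main} lets us design several edge-disjoint networks at once, each with its own
costs and requirements.

\begin{corollary}[Proved in Section~\ref{apps}]\label{pack}
\begin{enumerate}[(a),noitemsep,topsep=2pt]
\item Let $x^1,\ldots,x^q\in[0,1]^E$ be $k$-edge-connected with $\sum_i x^i\leq\mathbf 1$, and
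let $c^1,\ldots,c^q\geq 0$. One can find disjoint sets $H_i\subseteq\supp(x^i)$ with
$\sum_ic^i(H_i)\leq\sum_i(c^i)^Tx^i$ and
$\ld_{H_i}(u,v)\geq\bigl(1-\frac{C\log(nq)}{k}\bigr)\ld_{x^i}(u,v)$ for all $i,u,v$.
\item There is a constant $C'$ such that, for all integers $a,b\geq 1$, every
$(a+b+C'\log n)$-edge-connected multigraph can be partitioned into an $a$-edge-connected and a
$b$-edge-connected spanning subgraph.
\end{enumerate}
\end{corollary}

The instance behind Theorem~\ref{lbmat} is a packing instance, so (a) is tight already for
$q=2$. Pritchard~\cite{Pri11} asked whether (b) holds with a constant in place of $C'\log n$.
Theorem~\ref{lbmat} shows that this cannot be proved by rounding arbitrary fractional packings
within their supports.

\paragraph{Arbitrary requirements.}
Without a matroid, we can drop the assumption that all requirements are large. The
\emph{$k$-strong components} of $x$ are the maximal vertex sets that induce a
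$k$-edge-connected vector; they partition $V$~\cite{BK15}. Call an edge \emph{$k$-weak} if it
joins two different components. Jain's factor $2$ needs to be paid only on the weak edges.

\begin{theorem}[Proved in Section~\ref{apps}]\label{weak}
Let $x$ be feasible for \eqref{lp} without a matroid, let $0<\ve<1$, and let $E_0$ be the set
of $(C\log n/\ve)$-weak edges of $x$. One can find $H\subseteq E$ with
$c(H)\leq c^Tx+\sum_{e\in E_0}c_ex_e$ and $\ld_H(u,v)\geq\lfloor(1-\ve)r(u,v)\rfloor$ for all
$u,v$.
\end{theorem}

By Theorem~\ref{lbreq}(b), some surcharge on the weak edges is necessary.

\paragraph{What we do not prove.}
Without a matroid, a factor $\log n$ separates Theorem~\ref{main} from
Theorem~\ref{lbreq}(a). We do not obtain a constant loss for requirements of bounded ratio, and
Theorem~\ref{main} is vacuous for $k\leq C\log n$. For plain \kecss, the bounds of~\cite{KS25}
remain stronger than ours, and we do not settle whether a loss of $1$ is possible there.

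\subsection{Technical contributions and overview}

The algorithms of~\cite{HKZ24,KS25} drop a cut constraint once few fractional edges cross it.
The difficulty is to show that the remaining tight sets can still be uncrossed, and this is
where uniformity is used. We never drop a cut constraint. Instead, \emph{we change where the
fractional edges are attached}.

At an extreme point, the number of fractional edges is $O(|U|)$, where $U$ is the set of their
endpoints. This is true for any requirements, and it survives the addition of a matroid
constraint. So a constant fraction of the vertices of $U$ meet only $O(1)$ fractional edges. We
detach the fractional edges from many of these vertices and, for the purposes of the cut
constraints, reattach them at other vertices of $U$. Each such move is recorded by an auxiliary
edge, which keeps the LP feasible. Now $U$ has shrunk by a constant factor, and we re-solve.
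After $O(\log n)$ rounds the solution is integral. If the moves of a round follow a traversal
of a spanning tree, then they disturb each cut by at most a constant times the number of tree
edges in it.

It remains to repair a disturbance bounded by $O(\log n)$ spanning trees of our choice. We set
aside, in advance, a random $O(\log n/k)$ fraction of $x$ as real edges. Both the trees and
this \emph{reserve} only have to approximate the cuts of a scaled copy of $x$ within a constant
factor. This is why we obtain $\log n/k$ and not its square root. The reserve is drawn by basis
exchanges, so that most of $x$ stays feasible after the reserve is contracted in $\M$.

Several ingredients have precedents. The bound on the number of fractional edges is used by
Gabow, Goemans, Tardos and Williamson~\cite{GGTW09}. Alternating between an extreme-point
computation and a grouping step is the strategy of Karmarkar and Karp~\cite{KK82} for bin
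packing. Our auxiliary edges play a role similar to the ghost values of~\cite{HKZ24}. The
counting for matroid and degree constraints follows Kir\'aly, Lau and Singh~\cite{KLS12}, and
the reserve is drawn in the spirit of swap rounding~\cite{CVZ10}. For Theorem~\ref{lbmat}, we
realize a hypergraph of P\'alv\"olgyi~\cite{Pal10}, which was devised for indecomposable
geometric coverings, by minimum cuts. Theorem~\ref{lbreq} places many half-integral triangles
in parallel; a single triangle is a familiar gap example for terminal backup
(see~\cite{Fuk16}).

\subsection{Other related work}

It is conjectured that a loss of $1$ suffices for \kecss. Fu, Klein and Koh~\cite{FKK26}
recently proved this for $k=3$. Klein, Olver and Yeoh~\cite{KOY26} study the removal of
spanning trees from highly connected graphs, with bounds that do not depend on $n$. The proof
of the strong thin tree conjecture announced in~\cite{Ope26} implies that one spanning tree can
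be removed at a constant loss in connectivity. We do not use that result. Additive losses that
grow with $n$ are also known to be necessary for chain-constrained spanning trees~\cite{OZ18}.
Hajiaghayi and Seddighin~\cite{HS26} trade a small fraction of each requirement for a better
competitive ratio in online \sndp.

\section{Preliminaries and notation}\label{prelim}

For $S\subseteq V$, put $d_S(u,v)=1$ if $S$ contains exactly one of $u,v$, and $d_S(u,v)=0$
otherwise. The function $d_S$ satisfies the triangle inequality. For an edge multiset $Z$, we
write $\dt_Z(S)$ for its edges with exactly one end in $S$. A \emph{cut} is a set $S$ with
$\emptyset\neq S\subsetneq V$. We assume that $G$ has no loops.

We use the following standard facts (see~\cite{Sch03}).
\begin{itemize}[noitemsep,topsep=2pt]
\item (Nash-Williams, Tutte.) A $2t$-edge-connected multigraph contains $t$ edge-disjoint
spanning trees.
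\item (Brualdi.) For bases $B,B'$ of a matroid, there is a bijection $\phi:B\to B'$ that fixes
$B\cap B'$ pointwise, such that $B'-\phi(e)+e$ is a base for every $e\in B$.
\item One can separate over $P(\M)$, and write a point of $P(\M)$ as a convex combination of
independent sets.
\end{itemize}
All of these objects can be computed in polynomial time. The next three lemmas are also
standard, and short proofs are given in Appendix~\ref{app}.

\begin{lemma}\label{cutrank}
Let $\rho(u,v)\geq 0$ be real numbers, and let $f(S)=\max\{\rho(u,v):u\in S,\ v\notin S\}$,
with $f(\emptyset)=f(V)=0$. Let $w\geq 0$ be edge weights on a multigraph with
$w(\dt(S))\geq f(S)$ for all $S$. Let $F$ be a set of edges of positive weight, and let $U$ be
the set of ends of the non-loop edges of $F$. Then the vectors $\chi^{\dt_F(S)}$ with
$w(\dt(S))=f(S)$ span a space of dimension at most $2|U|$.
\end{lemma}

\begin{lemma}\label{matrank}
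Let $\theta\in P(\M)$ and $F=\{e:0<\theta_e<1\}$. The vectors $\chi^{D\cap F}$ with
$\theta(D)=\rk(D)$ span a space of dimension at most $|F|/2$.
\end{lemma}

\begin{lemma}\label{tails}
\begin{enumerate}[(a),noitemsep,topsep=2pt]
\item Let $X_1,\ldots,X_s\in[0,1]$ be adapted to a filtration. Let $X$ be their sum, and let
$Q$ be the sum of their conditional expectations given the past. For every $\mu>0$,
\[
\Pr[X\geq2\mu\text{ and }Q\leq\mu]\leq e^{-\mu/3},\qquad
\Pr[X\leq\mu/2\text{ and }Q\geq\mu]\leq e^{-\mu/8}.
\]
\item If $x$ is $k$-edge-connected and $\gamma k\geq12\ln n$, then
$\sum_Se^{-\gamma x(\dt(S))}\leq\frac1{255}$. The sum is over all cuts, with $S$ and $V-S$
identified.
\end{enumerate}
\end{lemma}

\section{The rounding algorithm}\label{alg}

In this section we prove Theorem~\ref{main}. We fix the parameters
\[
\ell=\lceil\log n\rceil,\qquad t=5\ell,\qquad p_0=96\ell/k,\qquad p=2048\,p_0,
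\]
and choose $C$ so that $9p\leq\ve$ for all $n\geq2$.

\paragraph{An overview.}
The proof has two parts. The first lemma rounds an arbitrary point of the matroid polytope,
provided that we may borrow copies of $t$ spanning trees. The second supplies the trees,
together with real edges that can stand in for them.

\begin{lemma}[Rounding with borrowed trees]\label{round}
Let $y\in P(\M)$, and let $T_1,\ldots,T_t$ be any spanning trees on $V$. Let $\Gamma$ consist
of $128$ copies of each $T_j$. In polynomial time, one can find an independent set
$Z\subseteq\supp(y)$ such that
\begin{enumerate}[(i),noitemsep,topsep=2pt]
\item $c(Z)\leq c^Ty$;
\item $\ld_{Z+\Gamma}(u,v)\geq\ld_y(u,v)$ for all $u\neq v$;
\item $\bigl||\dt_Z(v)|-y(\dt(v))\bigr|\leq8$ for all $v\in V$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Reserve]\label{reserve}
Let $x\in P(\M)$ be $k$-edge-connected, and suppose that $p\leq\frac18$. A polynomial-time
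randomized procedure finds, with probability at least $\frac25$, spanning trees
$T_1,\ldots,T_t$, an independent set $Y\subseteq\supp(x)$, and a point $\bar y\in P(\M/Y)$ with
$\bar y\leq x$, such that the following hold for all cuts $S$. Here $\Gamma$ is as in
Lemma~\ref{round}, and $\bar y$ is taken to be zero on $Y$.
\begin{enumerate}[(R1),noitemsep,topsep=2pt]
\item $|\dt_\Gamma(S)|\leq|\dt_Y(S)|\leq4p\,x(\dt(S))$;
\item $\bar y(\dt(S))\geq(1-4p)\,x(\dt(S))$;
\item $c(Y)\leq4p\,c^Tx$.
\end{enumerate}
\end{lemma}

We now describe the algorithm for Lemma~\ref{round}. It maintains a vector $\theta\in P(\M)$,
a multiset $A$ of auxiliary edges, and a \emph{position} $\pi(e)$ for each edge $e$, which is a
pair of possibly equal vertices. Let $w_\theta$ be the weighted graph that has weight
$\theta_e$ at position $\pi(e)$ for every $e$, and weight $1$ on every edge of $A$. Thus
\[
w_\theta(\dt(S))=|\dt_A(S)|+\sum_{e\in E}\theta_e\,d_S(\pi(e)).
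\]
Let $f(S)=\max\{\ld_y(u,v):u\in S,\ v\notin S\}$.

An edge is \emph{live} if $0<\theta_e<1$. A live edge whose position consists of two distinct
vertices has one \emph{token} at each of them. Let $U$ be the set of vertices that hold a
token, and call a vertex of $U$ \emph{light} if it holds at most $32$ tokens. In the following
LP the variables are the live coordinates, and all other coordinates keep their current values.
\begin{equation}\label{res}\tag{ResLP}
\begin{aligned}
\min\quad & c^T\theta\\
\text{s.t.}\quad & w_\theta(\dt(S))\geq f(S) && \text{for all cuts }S,\\
& \theta\in P(\M),\\
& \theta(\dt_G(v))=y(\dt_G(v)) && \text{for all $v$ that meet more than $8$ live edges in $G$.}
\end{aligned}
\end{equation}
Only the cut constraints see the positions. The costs, the matroid and the degree constraints
always refer to the original edges.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
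\textbf{Algorithm 1.} Input: $y\in P(\M)$ and spanning trees $T_1,\ldots,T_t$.
\begin{enumerate}[1.,itemsep=1pt,topsep=3pt]
\item Set $\theta\leftarrow y$ and $A\leftarrow\emptyset$. Let $\pi(e)$ be the ends of $e$
in $G$.
\item For $j=1,\ldots,t$:
\begin{enumerate}[(a),itemsep=1pt,topsep=1pt]
\item \emph{Settle.} Replace $\theta$ by an optimal extreme point of \eqref{res}. If the set of
live edges changed, form the new \eqref{res} and repeat.
\item \emph{Move.} If $U\neq\emptyset$, order $U$ cyclically by first visits in a depth-first
traversal of $T_j$. Choose at least one third of the light vertices, with no two of them
consecutive in this order. Move every token at a chosen vertex $a$ to the successor $a^+$ of
$a$, updating the position of its edge. For each token moved, add a copy of $aa^+$ to $A$.
\end{enumerate}
\item Settle once more, and return $Z=\{e:\theta_e=1\}$.
\end{enumerate}
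\end{minipage}}
\medskip

\paragraph{Analysis.}
The choice in step 2(b) is possible. A nonempty $U$ has at least two vertices, so its cyclic
order has a proper $3$-colouring, and we can take the light vertices of the best colour class.

\begin{claim}\label{feas}
The current $\theta$ is always feasible for \eqref{res}, and $c^T\theta$ never increases.
\end{claim}

\begin{proof}
Initially $w_\theta=y$, which is feasible by the definition of $f$. The live set only shrinks,
so no new degree constraint ever appears, and settling preserves feasibility and does not raise
the cost. A move does not change $\theta$. When one token of $e$ moves from $a$ to $a^+$, the
term $\theta_ed_S(\pi(e))$ drops by at most $d_S(a,a^+)$, by the triangle inequality. The new
edge of $A$ contributes exactly $d_S(a,a^+)$. So no cut of $w_\theta$ decreases.
\end{proof}

\begin{claim}\label{count}
After a settle step, the number $m$ of live edges is at most $8|U|$.
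\end{claim}

\begin{proof}
In the last LP solved, all $m$ variables lie strictly between $0$ and $1$ at the extreme point
$\theta$. So the tight cut, rank and degree constraints have rank $m$ on these variables. The
cut constraints have rank at most $2|U|$, by Lemma~\ref{cutrank} applied to $w_\theta$. The
rank constraints have rank at most $m/2$, by Lemma~\ref{matrank}. There are at most $2m/8$
degree constraints. Hence $m\leq2|U|+\frac m2+\frac m4$.
\end{proof}

\begin{claim}\label{move}
The move step of round $j$ multiplies $|U|$ by at most $\frac56$. It increases $|\dt_A(S)|$ by
at most $64\,|\dt_{T_j}(S)|$ for every $S$.
\end{claim}

\begin{proof}
By Claim~\ref{count} there are at most $16|U|$ tokens, so at least half of $U$ is light. At
least $|U|/6$ vertices are therefore chosen. They lose all their tokens, and tokens arrive only
at vertices of $U$ that were not chosen. This proves the first statement.

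The cycle through $U$ is obtained by shortcutting a closed walk that uses each edge of $T_j$
twice. So it crosses $S$ at most $2|\dt_{T_j}(S)|$ times. Each of its edges is added to $A$ at
most $32$ times.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{round}]
Settling never enlarges $U$, and $(5/6)^5<\frac12$. So after $t$ rounds we have
$|U|\leq n(5/6)^t<1$. By Claim~\ref{count}, the last settle step leaves no live edge. Thus
$\theta=\chi^Z$, the set $Z\subseteq\supp(y)$ is independent, and (i) follows from
Claim~\ref{feas}.

The degree of a vertex $v$ is preserved until $v$ meets at most $8$ live edges. Afterwards it
changes by at most $8$, which gives (iii).

For (ii), the triangle inequality shows that $d_S(\pi(e))$ is at most $d_S(e)$ plus the number
of edges of $\dt_A(S)$ that were created by tokens of $e$. Each edge of $A$ was created by one
token. By Claims~\ref{feas} and~\ref{move},
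\[
f(S)\leq w_\theta(\dt(S))\leq|\dt_Z(S)|+2|\dt_A(S)|\leq|\dt_Z(S)|+|\dt_\Gamma(S)|.
\]

Finally, we solve at most $|E|+t+1$ LPs. Their data consist of $c$, the numbers $\ld_y(u,v)$
and $y(\dt(v))$, and integers of polynomial size. The cut constraints can be separated by
computing $\ld_{w_\theta}(u,v)$ for all pairs, so each LP can be solved in polynomial time.
\end{proof}

We next deduce the theorem, and prove Lemma~\ref{reserve} at the end of the section.

\begin{proof}[Proof of Theorem~\ref{main}]
If $\ve\geq1$, then $H=\emptyset$ works. Otherwise $p<\frac19$. Run the procedure of
Lemma~\ref{reserve}, and suppose that it succeeds. Apply Lemma~\ref{round} to the matroid
$\M/Y$ and the point $y=(1-4p)\bar y$. Let $H=Z\cup Y$, which is independent in $\M$.

By (i) and (R3), $c(H)\leq(1-4p)c^Tx+4p\,c^Tx$. By (R2), every cut satisfies
\begin{equation}\label{ycuts}
(1-8p)\,x(\dt(S))\leq y(\dt(S))\leq x(\dt(S)).
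\end{equation}
The sets $Z$ and $Y$ are disjoint, so (R1) and (ii) give
$\ld_H\geq\ld_{Z+\Gamma}\geq\ld_y\geq(1-8p)\ld_x$.

For the degrees, note that $8\leq pk\leq p\,x(\dt(v))$. By (iii), (R1) and \eqref{ycuts}, the
degree of $v$ in $H$ lies between $(1-9p)x(\dt(v))$ and $(1+5p)x(\dt(v))$.

Conclusions (a)--(c) can be checked in polynomial time. We repeat the whole procedure until
they hold, which takes $O(1)$ trials in expectation.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{reserve}]
\emph{The trees.} Put each edge $e$ into a set $R$ independently with probability $p_0x_e$. By
Lemma~\ref{tails}, with probability at least $1-\frac2{255}$ every cut satisfies
\[
\tfrac12p_0\,x(\dt(S))\leq|\dt_R(S)|\leq2p_0\,x(\dt(S)).
\]
Then $R$ is $48\ell$-edge-connected, so it contains edge-disjoint spanning trees
$T_1,\ldots,T_t$. For these trees,
\begin{equation}\label{gam}
|\dt_\Gamma(S)|\leq256\,p_0\,x(\dt(S))=\tfrac p8\,x(\dt(S)).
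\end{equation}
The set $R$ is used only to choose the trees, and it need not be independent.

\smallskip
\emph{The exchange process.} Let $\nu=|E|$. Add $\nu$ free dummy elements to $\M$ and truncate
the result to rank $\nu$. Write $x$ as a convex combination of independent sets with
coefficients $\beta_h$, and pad these sets with dummies to obtain bases $B_h$.

We grow a set $Y'$, initially empty, that is contained in every $B_h$. Let $s=\lfloor
p\nu\rfloor$. Since $\nu\geq k$ and $pk\geq1$, we have $s\geq p\nu/2$. Perform the following
step $s$ times.
\begin{quote}
Fix a Brualdi bijection $\phi_{jh}:B_j\to B_h$ for all $j,h$. Choose $j$ with probability
$\beta_j$, and then choose $e\in B_j-Y'$ uniformly. Replace every $B_h$ by
$B_h-\phi_{jh}(e)+e$, and add $e$ to $Y'$.
\end{quote}
Each $\phi_{jh}$ fixes $Y'$, so it maps $B_j-Y'$ onto $B_h-Y'$. Hence $Y'$ stays inside every
base, and the step deletes the single element $\phi_{jh}(e)$ from $B_h-Y'$.

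At any time, let $Y=Y'\cap E$, and let $\bar y$ be the restriction of
$\sum_h\beta_h\chi^{B_h-Y'}$ to $E$. Then $Y\subseteq\supp(x)$ is independent and
$\bar y\in P(\M/Y)$. The vector $\bar y$ starts at $x$ and only decreases.

\smallskip
\emph{The estimates.} Fix $D\subseteq E$ and consider one step. The increase of $|Y\cap D|$ and
the decrease of $\bar y(D)$ both lie in $[0,1]$. Given $j$, the element $\phi_{jh}(e)$ is
uniform in $B_h-Y'$. It follows that both quantities have conditional expectation
\[
\frac{\bar y(D)}{\nu-|Y'|}.
\]
Let $Q(D)$ be the sum of these expressions over the $s$ steps. We always have
\[
Q(D)\leq\frac{s\,x(D)}{\nu-s}\leq2p\,x(D).
\]

Take $D=\dt(S)$ and apply Lemma~\ref{tails}. Except with probability $\frac2{255}$, every cut
has $|\dt_Y(S)|\leq4p\,x(\dt(S))$ and satisfies (R2). If (R2) holds, then
$\bar y(\dt(S))\geq x(\dt(S))/2$ throughout the process, and so
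\[
Q(\dt(S))\geq\frac{s\,x(\dt(S))}{2\nu}\geq\frac p4\,x(\dt(S)).
\]
By Lemma~\ref{tails} again, the probability that (R2) holds while some cut has
$|\dt_Y(S)|<\frac p8x(\dt(S))$ is at most $\frac1{255}$. Together with \eqref{gam}, this gives
(R1).

Taking $D=\{e\}$ shows that $\Pr[e\in Y]\leq2p\,x_e$. By Markov's inequality, (R3) fails with
probability at most $\frac12$. The total failure probability is at most
$\frac12+\frac5{255}<\frac35$.
\end{proof}

\begin{remark}\label{background}
The algorithm tolerates a fixed background network. Let $V'\supseteq V$, let $g\geq0$ be a
weight vector on the pairs of $V'$, and suppose that $\ve<1$. Then we can replace conclusion
(b) of Theorem~\ref{main} by
\[
\ld_{g+H}(u,v)\geq\ld_{g+(1-\ve)x}(u,v)\qquad\text{for all distinct }u,v\in V'.
\]
To see this, define $f$ on $V'$ from $\ld_{g+y}$, and add $g$ to $w_\theta$. The bound of
Lemma~\ref{cutrank} depends only on $U$. All the other comparisons above hold cut by cut, so
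they remain true after $g$ is added to both sides.
\end{remark}

\section{Packing, splitting, and arbitrary requirements}\label{apps}

Fix $v_0\in V$. Let $G^{(q)}$ be obtained from $q$ disjoint copies of $G$ by identifying the
copies of $v_0$. Let $\M^{(q)}$ be the partition matroid that allows at most one copy of each
edge of $G$. Since $v_0$ separates the copies, the connectivity between two vertices of one
copy depends only on the weights in that copy. In particular, a vector on $G^{(q)}$ is
$k$-edge-connected if and only if its restriction to each copy is.

\begin{proof}[Proof of Corollary~\ref{pack}]
For (a), put $x^i$ and $c^i$ on the $i$th copy in $G^{(q)}$. The resulting vector is
$k$-edge-connected and lies in $P(\M^{(q)})$, and the graph has at most $nq$ vertices. Apply
Theorem~\ref{main}.

For (b), let $K\geq a+b+C'\log n$ be the edge-connectivity of $G$. Apply Lemma~\ref{reserve} to
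$G^{(2)}$ and $\M^{(2)}$, with $x\equiv\frac12$, $k=K/2$ and zero costs. Here
$pK=O(\log n)$, so for large $C'$ we have $p\leq\frac18$ and $(1-4p)K\geq a+b$.

Call an edge of $G$ \emph{free} if neither of its copies is in $Y$. Let $S$ be a cut of $G$
with $v_0\notin S$. Applying (R1) to the two copies of $S$ shows that at most $4p|\dt_G(S)|$
edges of $\dt_G(S)$ are not free. So the free edges form an $(a+b)$-edge-connected graph.

Let $y$ equal $\frac a{a+b}$ on the first copy of each free edge, $\frac b{a+b}$ on its second
copy, and $0$ elsewhere. Then $y\in P(\M^{(2)}/Y)$. It is $a$-edge-connected on the first copy
and $b$-edge-connected on the second. Let $Z$ be given by Lemma~\ref{round}. By (ii) and (R1),
the independent set $Z\cup Y$ has the same two connectivity properties. This gives two disjoint
subgraphs of $G$, and we add the unused edges to either one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weak}]
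Let $k=C\log n/\ve$. The $k$-strong components can be found by repeatedly splitting along a cut
of value less than $k$ in an induced subgraph. Start from the vector that equals $x$ on $E_0$
and $(1-\ve)x$ elsewhere. It meets the requirements $(1-\ve)r$.

Process the components with at least two vertices one at a time. For a component $W$, apply
Theorem~\ref{main} in the form of Remark~\ref{background} to the restriction $x_W$ of $x$ to
$G[W]$. As the background, use the current weights on all edges outside $G[W]$. This replaces
$(1-\ve)x_W$ by a subgraph of $G[W]$ of cost at most $c^Tx_W$, and no pairwise connectivity
decreases.

Let $H'$ be the union of these subgraphs. The restriction of $x$ to $E_0$ is a feasible
fractional solution to the problem of augmenting $H'$, with edges of $E_0$, to meet the integer
requirements $\lfloor(1-\ve)r\rfloor$. Jain's algorithm~\cite{Jai01} finds an integral
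augmentation whose cost is at most twice that of any fractional one, hence at most
$2\sum_{e\in E_0}c_ex_e$. Adding $c(H')\leq\sum_{e\notin E_0}c_ex_e$ gives the claimed bound.
\end{proof}

\section{Lower bounds}\label{lb}

\subsection{A matroid forces a logarithmic loss}\label{lb-matroid}

\begin{proof}[Proof of Theorem~\ref{lbmat}]
We first build an instance of packing two networks. It is based on the hypergraph
of~\cite{Pal10}.

Consider the binary tree whose nodes are the sequences of left and right turns, where a
sequence stops as soon as it contains $2L$ left turns or $2L$ right turns. Call a leaf
\emph{type 1} in the first case and \emph{type 2} in the second. The tree has depth less than
$4L$, so it has fewer than $2^{4L}$ nodes.

The graph $G$ has two vertices $z^-,z^+$ for each node $z$. For each internal node $z$, it has
a \emph{shared} edge $e_z=z^-z^+$. We define two linear orders $\sigma_1,\sigma_2$ of the
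vertices recursively. For a leaf $z$, both orders are $(z^-,z^+)$. For an internal node $z$
with left child $z_l$ and right child $z_r$, set
\[
\sigma_1(z)=\bigl(z^-,\ \sigma_1(z_l),\ z^+,\ \sigma_1(z_r)\bigr),\qquad
\sigma_2(z)=\bigl(\sigma_2(z_l),\ z^-,\ \sigma_2(z_r),\ z^+\bigr).
\]
For $i=1,2$, join each two consecutive vertices of $\sigma_i$ by $k$ parallel \emph{private}
edges of network $i$, with one exception. If $z$ is a leaf of type $i$, then $z^-$ and $z^+$
are joined by only $k-L$ of them. For such a leaf, let $S_z$ be the prefix of $\sigma_i$ that
ends at $z^-$.

If $z$ has type 1, then the shared edges in $\dt(S_z)$ are those of the ancestors at which the
path to $z$ turns left. If $z$ has type 2, they are those of the ancestors at which it turns
right. In both cases there are exactly $2L$ of them.

Let $x^i$ be $1$ on the private edges of network $i$, $\frac12$ on the shared edges, and $0$
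elsewhere. Then $x^1+x^2\leq\mathbf 1$. We check that $x^i$ is $k$-edge-connected. Every cut
separates some consecutive pair of $\sigma_i$. If it separates a non-exceptional pair, its
value is at least $k$. If it separates two exceptional pairs, its value is at least
$2(k-L)\geq k$. Otherwise it is some $S_z$ or its complement, and its value is
$(k-L)+2L\cdot\frac12=k$.

Now let $H_i\subseteq\supp(x^i)$ be disjoint sets. Walk down from the root, turning left at $z$
if $e_z\notin H_1$, and right otherwise. At every right turn we have $e_z\in H_1$, and so
$e_z\notin H_2$. If the walk ends at a leaf $z$ of type $i$, then $H_i$ contains no shared edge
of $\dt(S_z)$. Therefore $|\dt_{H_i}(S_z)|\leq k-L$.

Finally, form $G^{(2)}$ and $\M^{(2)}$ as in Section~\ref{apps}, put $x^i$ on the $i$th copy,
and delete the edges of value $0$. This graph has fewer than $2^{4L+2}$ vertices, and each of
its independent sets has edge-connectivity at most $k-L$.
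\end{proof}

\begin{remark}\label{half}
Connectivity $h=\lfloor k/2\rfloor$ is always achievable at cost $c^Tx$. If $x\in P(\M)$ is
$k$-edge-connected and $h\geq1$, then $x/h$ dominates a point of the spanning tree polytope. So
$x$ dominates a point in the base polytope of the union of $h$ copies of the graphic matroid.
By Edmonds' matroid intersection theorem (see~\cite{Sch03}), some union of $h$ edge-disjoint
spanning trees is independent in $\M$ and costs at most $c^Tx$.
\end{remark}

\subsection{Non-uniform requirements and vertex connectivity}\label{lb-req}

\begin{proof}[Proof of Theorem~\ref{lbreq}]
Every instance contains $N$ disjoint triangles $a_jb_jg_j$ of \emph{paid} edges of cost $1$,
and all other edges cost $0$. The fractional solution is $\frac12$ on the paid edges and $1$ on
the others, so it costs $3N/2$.

Suppose that this solution is feasible, and let $H$ cost at most $\frac43-\eta$ times the LP
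value. Then $H$ has at most $2N-\frac32\eta N$ paid edges. In each triangle, the number of
vertices touched by paid edges of $H$ is at most one more than the number of these edges. So at
least $\frac32\eta N$ triangle vertices are untouched. By symmetry, we may assume that the set
$X$ of untouched vertices $a_j$ has size at least $\eta N/2$.

\smallskip
(a) Add three terminals $a,b,g$. Join $a$ to each $a_j$ by $k$ parallel edges, and do the same
for $b$ and $g$. Add $(k-1)/2$ edges of cost $0$ parallel to each paid edge. Each side of a
triangle now has fractional capacity $k/2$, so each triangle carries $k$ units of flow between
any two terminals. Every other vertex has $k$ edges to a terminal. So the fractional solution
is feasible.

In $H$, the cut $\{a\}\cup X$ contains at most
\[
k(N-|X|)+(k-1)|X|=r-|X|\leq r-\frac{\eta r}{2k}
\]
edges.

\smallskip
(b) Take $k=1$ and $N=r$ in (a), and keep only the requirements between the terminals.

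\smallskip
(c) Take $N=k$. Make $a_1,\ldots,a_k$ and one extra vertex $a$ into a clique of cost $0$, and
do the same with the $b_j$ and with the $g_j$. The standard LP asks for a flow of value $k$
between every two vertices, with capacity $x_e$ on each edge $e$ and capacity $1$ on every
other vertex.

Such flows exist inside each clique. Between two cliques, say the first two, send one unit
from $a_j$ to $b_j$ for each $j$: half of it directly, and half through $g_j$. So the
fractional solution is feasible. In $H$, deleting the $k-|X|\leq(1-\frac\eta2)k$ touched
vertices $a_j$ separates $a$ from the other two cliques.
\end{proof}

\appendix

\section{Proofs omitted from Section~\ref{prelim}}\label{app}

\begin{proof}[Proof of Lemma~\ref{cutrank}]
The function $f$ is weakly supermodular: for all $S,T$,
\[
f(S)+f(T)\leq\max\{f(S\cap T)+f(S\cup T),\ f(S-T)+f(T-S)\}.
\]
Call $S$ tight if $w(\dt(S))=f(S)$. Jain's uncrossing argument~\cite{Jai01} (see
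also~\cite{LRS11}) shows that the cut vectors of any maximal laminar family of tight sets span
the cut vectors of all tight sets, on the support of $w$. That argument does not use
integrality of $f$.

The vector $\chi^{\dt_F(S)}$ depends only on $S\cap U$, and it vanishes when
$S\cap U=\emptyset$. The intersections of a laminar family with $U$ form a laminar family on
$U$, which has at most $2|U|$ distinct nonempty members.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{matrank}]
By submodularity of the rank function, the tight sets are closed under union and intersection.
Hence the incidence vectors of a maximal chain $\emptyset=D_0\subset D_1\subset\cdots$ of tight
sets span those of all tight sets (see~\cite{LRS11}). Each $\theta(D_i-D_{i-1})$ is an integer.
So each difference $D_i-D_{i-1}$ contains either no element of $F$ or at least two. At most
$|F|/2$ of the differences therefore meet $F$.
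\end{proof}

\begin{proof}[Proof of Lemma~\ref{tails}]
(a) For real $\alpha$ and $z\in[0,1]$, convexity gives $e^{\alpha z}\leq1+(e^\alpha-1)z$. By
induction on $s$, it follows that $\mathbb E\exp\bigl(\alpha X-(e^\alpha-1)Q\bigr)\leq1$. Apply
Markov's inequality with $\alpha=\ln2$ and with $\alpha=-\ln2$, using $2\ln2-1>\frac13$ and
$\frac12(1-\ln2)>\frac18$.

(b) For each integer $i\geq1$, at most $n^{2(i+1)}\leq n^{4i}$ cuts have value at most $i+1$
times the minimum~\cite{KaS96}. So at most $n^{4i}$ cuts have value in $[ik,(i+1)k)$, and each
of them contributes at most $n^{-12i}$. The sum is at most
$\sum_{i\geq1}n^{-8i}\leq\frac1{255}$.
\end{proof}

\end{document}
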